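# A short proof of Ion's formula for fundamental quasisymmetric functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ion proved that the degenerate Cherednik scalar product of $1$ with a first layer fundamental quasisymmetric function $\mathcal Q_\lambda$ is $t^{\operatorname{ht}\lambda}$. We give a short, self-contained proof. Extracting one variable at a time shows that, on quasisymmetric functions, this scalar product is a constant multiple of evaluation at $(t^{-1},t^{-2},\dots)$. The theorem then follows by summing geometric series.

## 1. The theorem and earlier work

We recall the definitions of [Ion09] in type $A_{N-1}$, and write $[m]=\{1,\dots,m\}$.

A *first layer weight* is a vector $\mu\in\mathbb Z^N$ with sum zero and all entries at least $-1$. The *height* is the linear function with $\operatorname{ht}(\varepsilon_i-\varepsilon_j)=j-i$. The *local orbit* of $\mu$ consists of the rearrangements of $\mu$ that keep its non-negative entries in their order. Its element of maximal height has all the entries $-1$ at the end, and is called *quasi-dominant*.

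Given a quasi-dominant $\mu$, subtract $\varepsilon_p-\varepsilon_j$, where $p$ is the position of the last positive entry and $j$ that of the first entry $-1$. Repeat until $0$ is reached. This writes $\mu$ as a sum of roots of distinct heights, its *canonical expression*. The set of these heights is $\operatorname{Ht}(\mu)\subseteq[N-1]$, and its sum is $\operatorname{ht}\mu$. For quasi-dominant $\mu$ and $\lambda$, put
$$
\mathcal M_\mu=\sum_{\nu\text{ in the local orbit of }\mu}x^\nu,
\qquad
\mathcal Q_\lambda=\sum_{\mu:\ \operatorname{Ht}(\mu)\subseteq\operatorname{Ht}(\lambda)}\mathcal M_\mu .
$$

The scalar product $\langle 1,f\rangle_t$ is the constant term of $f(x_1^{-1},\dots,x_N^{-1})\prod_{i<j}\frac{1-x_i/x_j}{1-tx_i/x_j}$. Inverting the variables gives
$$
\langle 1,f\rangle_t=\operatorname{CT}(fK_N),
\qquad
K_N=\prod_{1\le i<j\le N}\frac{1-x_j/x_i}{1-t\,x_j/x_i}.
$$
Here $K_N$ is expanded as a formal power series in $x_2/x_1,\dots,x_N/x_{N-1}$. Its coefficients lie in $\mathbb Z[t]$.

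**Theorem** (Ion [Ion09, Theorem 1]). *For every first layer quasi-dominant weight $\lambda$,*
$$
\langle 1,\mathcal Q_\lambda\rangle_t=t^{\operatorname{ht}\lambda}.
$$

**Earlier work.** The only previous proof I know is Ion's. It has four stages.

1. Recurrences from [Ion04] give a linear system that uniquely determines the Fourier coefficients of the kernel.
2. A product formula for the first layer coefficients is checked against this system by cases.
3. The coefficients are summed over each local orbit, by an induction on the rank that splits the orbit and uses two bijections.
4. The orbit sums are added over the subsets of $\operatorname{Ht}(\lambda)$.

The theorem implies the Lascoux–Schützenberger charge formula [LS78] for standard tableaux. As Ion notes, that consequence has a short classical proof by principal specialization [Mac95, III.6, Ex. 2 and I.5, Ex. 14]. The classical method has recently been applied to Hall–Littlewood functions [BDHT26, Bha26]. It evaluates the scalar product only on symmetric functions, so it does not determine the individual values $\langle 1,\mathcal Q_\lambda\rangle_t$.

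**What is new.** We prove directly that the scalar product is a multiple of a principal specialization on *all* quasisymmetric functions of degree $N$ (Proposition 1). The proof is a single induction without cases. It replaces stages 1–3, and uses no Fourier coefficient formula, Hecke algebra or Hall–Littlewood theory. The induction works because specialization is multiplicative, so the products that arise never have to be expanded in a basis.

Removing one variable from this kernel is a classical device, underlying Morris's recurrence and Jing's vertex operators [Jin91, BJ]. The final geometric summation is also standard [Sta99, Lemma 7.19.10]. Nadeau and Tewari [NT19, NT21] relate principal specializations of quasisymmetric polynomials to a different functional, divided symmetrization in degree $N-1$. The proof in Sections 2 and 3 assumes none of these results.

## 2. The scalar product is an evaluation

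Both sides of the theorem are polynomials in $t$, so **we fix a real number $t>1$**. The kernel $K_N$ remains a formal series.

A real power series $f(x_1,x_2,\dots)$ of bounded degree is *quasisymmetric* if the coefficient of $x_{i_1}^{a_1}\cdots x_{i_k}^{a_k}$ is the same for all $i_1<\dots<i_k$. Equivalently, $f$ is unchanged when a zero is inserted anywhere in its list of arguments (compare [NST24, §2]). The second description shows that quasisymmetric functions form a ring. It also shows that in the expansion
$$
f(z,x_1,x_2,\dots)=\sum_{a\ge0}z^af_a(x_1,x_2,\dots)
$$
each $f_a$ is quasisymmetric, and $f_0=f$. When finitely many arguments are listed, the rest are set to zero.

Define
$$
\sigma(f)=f(t^{-1},t^{-2},t^{-3},\dots).
$$
The sum converges absolutely, because $f$ has bounded degree and only finitely many distinct coefficients. Hence $\sigma$ is a ring homomorphism.

We need two facts about $\sigma$. First, if $f$ is homogeneous of degree $d$, then
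$$
\sum_{a\ge0}\sigma(f_a)=f(1,t^{-1},t^{-2},\dots)=t^d\sigma(f). \tag{1}
$$
Second, define symmetric functions $g_r$, homogeneous of degree $r$, by
$$
\sum_{r\ge0}g_ru^r=\prod_{j\ge1}\frac{1-ux_j}{1-tux_j}.
$$
At $x_j=t^{-j}$, the first $m$ factors telescope to $(1-ut^{-m})/(1-u)$. Taking the coefficient of $u^r$ and letting $m\to\infty$ gives
$$
\sigma(g_r)=1\qquad(r\ge0). \tag{2}
$$

Let $L_N(f)$ be the coefficient of $x_1\cdots x_N$ in $f(x_1,\dots,x_N)K_N$, and put
$$
b_N=(t-1)(t^2-1)\cdots(t^N-1).
$$

**Proposition 1.** *If $f$ is quasisymmetric and homogeneous of degree $N$, then $L_N(f)=b_N\,\sigma(f)$.*

*Proof.* For $N=0$, both sides equal the constant $f$. For $N\ge1$,
$$
f(x_1,\dots,x_N)K_N=\Big(\sum_{a\ge0}x_1^af_a\Big)\Big(\sum_{r\ge0}x_1^{-r}g_r\Big)K_{N-1},
$$
where $f_a$, $g_r$ and $K_{N-1}$ are taken in the variables $x_2,\dots,x_N$. The coefficient of $x_1^1$ comes from the terms with $r=a-1$. Each $f_ag_{a-1}$ is quasisymmetric and homogeneous of degree $N-1$. By induction, then (2), then (1) with $f_0=f$,
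$$
L_N(f)=\sum_{a\ge1}L_{N-1}(f_ag_{a-1})
=b_{N-1}\sum_{a\ge1}\sigma(f_a)
=b_{N-1}(t^N-1)\,\sigma(f).\qquad\square
$$

## 3. Proof of the theorem

Write a monomial of degree $N$ as $x_{i_1}\cdots x_{i_N}$ with $1\le i_1\le\dots\le i_N$, and put $i_0=0$. Its *gaps*, numbered from the right, are
$$
d_s=i_{N-s+1}-i_{N-s}\qquad(1\le s\le N).
$$
They determine the monomial, and are arbitrary non-negative integers subject to $d_N\ge1$. Moreover,
$$
i_1+\dots+i_N=\sum_{s=1}^N s\,d_s. \tag{3}
$$
For $S\subseteq[N-1]$, let $F_S$ be the sum of all monomials of degree $N$ with $d_s\ge1$ for every $s\notin S$. This is Gessel's fundamental quasisymmetric function [Ges84], indexed here by the gaps that may vanish. The next lemma translates Ion's notation into this one (compare [Ion09, §5]).

**Lemma 2.** $\;x_1\cdots x_N\,\mathcal Q_\lambda=F_{\operatorname{Ht}(\lambda)}(x_1,\dots,x_N)$.

*Proof.* Take a monomial $x_{i_1}\cdots x_{i_N}$ in $x_1,\dots,x_N$, with nonzero exponents $a_1,\dots,a_k$ in order. It occurs in $x_1\cdots x_N\,\mathcal M_\mu$ for exactly one quasi-dominant $\mu$, namely
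$$
\mu=(a_1-1,\dots,a_k-1,-1,\dots,-1),
$$
and its coefficient there is $1$. It therefore suffices to show that $\operatorname{Ht}(\mu)=\{s:d_s=0\}$.

Let $j_1<\dots<j_{N-k}$ be the positions $j$ with $i_j=i_{j+1}$, and let $j_r$ lie in the $p_r$-th block of equal indices. The sequence $p_1\le\dots\le p_{N-k}$ lists each $p\le k$ exactly $a_p-1$ times. So the canonical expression of $\mu$ is $\sum_r(\varepsilon_{p_r}-\varepsilon_{N+1-r})$.

The chain $i_1\le\dots\le i_{j_r}$ contains $r-1$ equalities and $p_r-1$ strict inequalities, so $j_r=r+p_r-1$. Thus the $r$-th root has height $N+1-r-p_r=N-j_r$. These numbers are exactly the indices of the zero gaps. $\square$

*Proof of the theorem.* Put $S=\operatorname{Ht}(\lambda)$. By (3), the sum defining $\sigma(F_S)$ factors over the gaps:
$$
\sigma(F_S)=\prod_{s\in S}\Big(\sum_{d\ge0}t^{-sd}\Big)\prod_{s\in[N]\setminus S}\Big(\sum_{d\ge1}t^{-sd}\Big)
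=\prod_{s\in S}\frac{t^s}{t^s-1}\prod_{s\in[N]\setminus S}\frac1{t^s-1}
=\frac{t^{\operatorname{ht}\lambda}}{b_N}.
$$
By Lemma 2 and Proposition 1,
$$
\langle1,\mathcal Q_\lambda\rangle_t=L_N(F_S)=b_N\,\sigma(F_S)=t^{\operatorname{ht}\lambda}.\qquad\square
$$

## 4. Complements

Nothing in this section is needed for the theorem.

### Generalized exponents

Let $\lambda$ be a first layer dominant weight, and let $\chi_\lambda$ be the character of the irreducible representation $V_\lambda$. The generating polynomial of its generalized exponents is $E(V_\lambda)=\langle1,\chi_\lambda\rangle_t$ [Ion04, (3.13), (3.18)]. If $\chi_\lambda=\sum_\mu q_{\lambda\mu}\mathcal Q_\mu$, the theorem gives
$$
E(V_\lambda)=\sum_\mu q_{\lambda\mu}\,t^{\operatorname{ht}\mu}.
$$
The product $x_1\cdots x_N\chi_\lambda$ is the Schur polynomial of shape $\pi=\lambda+(1,\dots,1)$. Gessel's expansion [Ges84] states that $s_\pi=\sum_T F_{S(T)}$. Here $T$ runs over the standard tableaux of shape $\pi$, and $S(T)=\{N-j:j\in[N-1]\setminus\operatorname{Des}T\}$. Hence
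$$
E(V_\lambda)=\sum_T t^{\sum_{j\in[N-1]\setminus\operatorname{Des}T}(N-j)}.
$$
These two formulas are Theorems 2 and 3 of [Ion09], deduced in the same way as there.

### Fourier coefficients

The induction of Section 2 also recovers the Fourier coefficient formula on which Ion's proof rests.

**Proposition 3.** *Let $f$ be quasisymmetric and homogeneous of degree $d\ge0$. Let $\mu\in\mathbb Z^N$ have sum $-d$ and all entries at least $-1$. Put $h_i=d+\mu_1+\dots+\mu_{i-1}$. Then*
$$
\operatorname{CT}\big(x^\mu f(x_1,\dots,x_N)K_N\big)=\sigma(f)\prod_{i=1}^N\big(t^{h_i}-\delta_{\mu_i,-1}\big).
$$

*Proof.* The case $N=0$ is trivial. For $N\ge1$, taking the constant term in $x_1$ leaves an expression of the same form in $x_2,\dots,x_N$, with $f$ replaced by
$$
f'=\sum_{a\ge\max(0,-\mu_1)}f_a\,g_{a+\mu_1}.
$$
If $d=0$ and $\mu_1=-1$, then $f'=0$ and both sides of the claim vanish. Otherwise $f'$ is quasisymmetric and homogeneous of degree $d+\mu_1\ge0$. By (1) and (2), $\sigma(f')=(t^d-\delta_{\mu_1,-1})\sigma(f)$. Induction on $N$ finishes the proof. $\square$

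Take $f=1$. Then $\sum_ih_i=\operatorname{ht}\mu$ and $-h_i=\mu_i+\dots+\mu_N$. So every first layer weight satisfies
$$
\langle1,x^\mu\rangle_t=t^{\operatorname{ht}\mu}\prod_{i:\ \mu_i=-1}\big(1-t^{\mu_i+\dots+\mu_N}\big).
$$
This is [Ion09, Theorem 3.5]. Ion sets the product to zero by convention if some exponent is positive. Here that is automatic: if $i$ is the first index with $h_i<0$, then $h_{i-1}=0$ and $\mu_{i-1}=-1$, which gives a zero factor.
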